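\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\DeclareMathOperator{\res}{res}
\numberwithin{equation}{section}

\begin{document}

\title{Balancing inequalities for $r$-spin intersection numbers with unequal labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The balancing conjecture of Liu, Vakil and Xu says that an $r$-spin intersection number does not decrease when two descendant degrees are brought closer together, even if the two spin labels differ. We prove that this holds for every $r$, in every genus and with arbitrary other insertions, once sufficiently many primary insertions of label one are present. In genus zero we also prove it, with no largeness assumption, when the other insertions are primary with labels at most $r/3$. The conjecture in full remains open.
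\end{abstract}

\maketitle

\section{Introduction}

Witten's $r$-spin class \cite{Wit} is a cohomology class $W_{g,n}(a_1,\ldots,a_n)$ on the moduli space $\M_{g,n}$ of stable curves. It depends on labels $a_i\in\{0,\ldots,r-2\}$ and has complex degree $\frac1r\left((r-2)(g-1)+\sum a_i\right)$. Algebraic constructions were given by Polishchuk--Vaintrob \cite{PV} and Chiodo \cite{Chi}. By a theorem of Faber--Shadrin--Zvonkine \cite{FSZ}, the numbers
\[
\langle\tau_{d_1,a_1}\cdots\tau_{d_n,a_n}\rangle_g:=\int_{\M_{g,n}}W_{g,n}(a_1,\ldots,a_n)\,\psi_1^{d_1}\cdots\psi_n^{d_n}
\]
can be computed from the Gelfand--Dickey hierarchy. Much less is known about their relative sizes.

During their work on \cite{LVX}, Liu, Vakil and Xu proposed the {\it balancing conjecture}, recorded in \cite[Conjecture~1.2]{LWX}. It asserts that, for all labels $a,b$ and every product $P$ of further insertions,
\begin{equation}\label{eq:conj}
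\langle\tau_{p,a}\tau_{q,b}P\rangle_g\le\langle\tau_{p+1,a}\tau_{q-1,b}P\rangle_g\qquad\text{if }q\ge p+2.
\end{equation}
For $r=2$ this was proved by Schmitt \cite{Sch}, and it was extended to $\kappa$- and $\lambda$-classes by Liu--Xu \cite{LX} and Hashemi \cite{Has}. These proofs combine the Hodge index theorem with the symmetry that exchanges the two marked points. The symmetry is lost when $a\ne b$.

The best results for general $r$ are those of Liu--Wei--Xu \cite{LWX}. In genus zero they prove \eqref{eq:conj} if $q\ge p+3$, if $a-b\le3$, if Witten's class has degree at most one, or if at most three labels of $P$ lie outside $\{0,r-2\}$. In genus one they prove it if $q\ge p+3$, if $a\le b$, if $r\le4$, and in some further cases. In higher genus they treat equal labels when the class has degree at most one, and all labels when $g$ is large in terms of $r$ and $n$. Thus the case $q=p+2$, $a>b$ is unresolved in general already in genus zero and one, and little is known in a fixed genus $g\ge2$.

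We prove two results, both for arbitrary $a,b,p,q$. The first, Theorem~\ref{thm:small}, gives \eqref{eq:conj} in genus zero whenever $P$ consists of primary insertions with labels at most $r/3$. The second, Theorem~\ref{thm:main}, is our main result. Given any $r\ge3$, any genus $g$ and any $P$, all the inequalities \eqref{eq:conj} hold with $P$ replaced by $P\tau_{0,1}^M$ as soon as $M$ is large. In positive genus they are strict whenever the dimension constraint holds. Neither theorem bounds the number of marked points or the degree of Witten's class.

These results fall short of the full conjecture. We do not compute the threshold for $M$, and the dimension constraint forces $p+q$ to grow with $M$. The proofs do indicate why the case $q=p+2$ is harder than the others. In genus zero the leading terms of the two sides can cancel, and the sign is then decided by the Poincar\'e inequality on the discrete cube. In one family of examples, \eqref{eq:conj} is exactly the Erd\H{o}s--Ko--Rado bound.

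\subsection{Plan of the paper}
Section~\ref{sec:background} fixes the notation and collects the genus-zero formulas that we use. Section~\ref{sec:small} treats small labels, and Section~\ref{sec:many} proves the main theorem. Section~\ref{sec:ekr} describes the link with intersecting families.

\section{Background on $r$-spin numbers}\label{sec:background}

Let $r\ge3$. We normalize Witten's class as in \cite{PPZ}. It is then a cohomological field theory on a space with basis $e_0,\ldots,e_{r-2}$, with unit $e_0$ and pairing $(e_a,e_b)=\delta_{a+b,r-2}$.

\subsection{Levels and weights}
The {\it level} of the insertion $\tau_{d,a}$ is $s=d+\frac{a+1}{r}$. The levels are the positive elements of $\frac1r\Z\setminus\Z$. A level determines its insertion, which we denote by $\tau(s)$. We write $\{s\}$ for the fractional part of $s$, and $y_+=\max(y,0)$ for a real number $y$. A correlator with levels $s_1,\ldots,s_n$ vanishes unless
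\begin{equation}\label{eq:dim}
\sum_{i=1}^n(rs_i-1)+(r-2)(g-1)=r(3g-3+n).
\end{equation}
For levels $s<s'$, set $\theta:=s'-s$ and
\[
\Delta_g(s,s';P):=\langle\tau(s+1)\tau(s')P\rangle_g-\langle\tau(s)\tau(s'+1)P\rangle_g.
\]
If $q\ge p+2$, the level $s$ of $\tau_{p,a}$ is smaller than the level $s'$ of $\tau_{q-1,b}$, and \eqref{eq:conj} says that $\Delta_g(s,s';P)\ge0$. We will consider all pairs $s<s'$.

Let $X$ be a finite set with labels $a_i$, $i\in X$. For $S\subset X$, put
\[
\eta_i:=\frac{a_i}{r},\qquad\eta_S:=\sum_{i\in S}\eta_i,\qquad w_S:=|S|-\eta_S,\qquad\tau_S:=\prod_{i\in S}\tau_{0,a_i}.
\]
For the correlator $\langle\tau(s)\tau(s')\tau_S\rangle_0$, condition \eqref{eq:dim} reads $s+s'=w_S$.

\subsection{Topological recursion in genus zero}
The primary correlators of genus zero are non-negative \cite[Theorem~2]{PPZ}. By the topological recursion relation (TRR) \cite{JKV}, so are all correlators of genus zero. Define
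\[
f_S(s):=\sum_{c=0}^{r-2}\langle\tau(s)\tau_{0,c}\tau_S\rangle_0.
\]
Only the label with $\frac{c+1}{r}=w_S-s$ contributes, so $f_S(s)=0$ unless $s<w_S<s+1$. Let $\eps_i(S)$ be $1$ if $i\in S$ and $-1$ otherwise.

\begin{lemma}\label{lem:trr}
Suppose that $w_X=s+s'+1$. Then, for every $i\in X$,
\begin{equation}\label{eq:trr}
\Delta_0(s,s';\tau_X)=-\sum_{S\subset X}\eps_i(S)f_S(s)f_{X\setminus S}(s').
\end{equation}
Moreover, $\Delta_0(s,s';\tau_X)\ge0$ if $\theta\ge1$.
\end{lemma}

\begin{proof}
In each term of $\Delta_0$, apply the TRR at the point whose level was raised, taking the other distinguished point and $i$ as reference points. This gives \eqref{eq:trr}. Multiplying by $1-\eta_i$ and summing over $i$, we get
\[
w_X\Delta_0=\sum_S(w_{X\setminus S}-w_S)f_S(s)f_{X\setminus S}(s').
\]
If $\theta\ge1$, every non-zero term has $w_S<s+1\le s'<w_{X\setminus S}$.
\end{proof}

The last assertion is contained in the results of \cite{LWX}. Our work in genus zero concerns $0<\theta<1$.

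\subsection{The superpotential}
Write $\dl\cdots\dr_g:=\langle\cdots\exp(\sum_at_a\tau_{0,a})\rangle_g$. The genus-zero theory is that of the $A_{r-1}$ Frobenius manifold \cite{Wit,JKV}. Its superpotential in flat coordinates is the Faber polynomial
\begin{equation}\label{eq:lambda}
\lambda(x)=-r\,[z^r]\log\Big(1-xz+\frac1r\sum_{a=0}^{r-2}t_az^{r-a}\Big)=x^r-\sum_at_ax^a+O(t^2).
\end{equation}
The Frobenius algebra is $\mathbb{C}[x]/(\lambda')$, with $e_a=-\partial\lambda/\partial t_a$. Put $\Lambda_s:=\Gamma(-s)\lambda^s/\Gamma(1-\{s\})$, expanded at $x=\infty$. The two-point functions are those of the dispersionless Gelfand--Dickey hierarchy \cite{DVV,Dub}. In our normalization,
\begin{equation}\label{eq:twopoint}
\dl\tau(s)\tau(s')\dr_0=-\frac1r\res\big(\Lambda_{s'}\,\partial_x(\Lambda_s)_{\ge0}\big),
\end{equation}
where $\res$ is the coefficient of $x^{-1}$ and the subscript denotes the polynomial part. In particular, $\dl\tau_{0,0}\tau(s)\dr_0=\res\Lambda_s$.

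Let $\partial_S$ denote $\prod_{i\in S}\partial/\partial t_{a_i}$, evaluated at $t=0$. For $B\neq\emptyset$, formula \eqref{eq:lambda} gives $\partial_B\lambda=(-1)^{|B|}Z_Bx^{r(1-w_B)}$, with constants satisfying
\[
Z_{\{i\}}=1,\qquad Z_{\{i,j\}}=\frac{(a_i+a_j-r+1)_+}{r},\qquad Z_B=0\ \text{ if }w_B>1.
\]
By the chain rule,
\begin{equation}\label{eq:chain}
\Gamma(1-\{s\})\,\partial_S\Lambda_s=x^{r(s-w_S)}\sum_{\pi}(-1)^{|S|-|\pi|}\,\Gamma(|\pi|-s)\prod_{B\in\pi}Z_B,
\end{equation}
where $\pi$ runs over the set partitions of $S$.

\section{Balancing: small labels}\label{sec:small}

\begin{thm}\label{thm:small}
If $a_i\le r/3$ for all $i\in X$, then $\Delta_0(s,s';\tau_X)\ge0$ for all levels $s<s'$.
\end{thm}

We first write $\Delta_0$ in terms of the subset sums of the $\eta_i$. The theorem then becomes a monotonicity statement, which we deduce from two counting lemmas.

\subsection{A formula for the difference}
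Put $m:=|X|$ and $H:=\eta_X$. For $k\in\Z$ and real $y$, define
\begin{gather*}
n_k(y):=\#\{L\subset X:|L|=k,\ \eta_L<y\},\qquad\varphi_k(y):=\sum_{|L|=k}(y-\eta_L)_+,\\
N_k:=n_k-n_{k+1},\qquad\Psi_k:=\varphi_k-\varphi_{k+1}.
\end{gather*}
The function $\Psi_k$ is continuous, vanishes for $y\le0$, and has derivative $N_k$ almost everywhere. For $k\ge-1$ and $y\le k+1$, define $U_k(y)$ by
\begin{equation}\label{eq:U}
U_k(y)=0\quad(y\le0),\qquad yU_k(y)=\Psi_k(y)+(H-y)U_{k-1}(y-1)\quad(y>0).
\end{equation}

\begin{prop}\label{prop:formula}
Suppose that all $a_i<r/2$, that $w_X=s+s'+1$, and that $0<\theta<1$. Let $k=\lfloor\frac{m-1}{2}\rfloor$, and let $C_k=\binom{2k}{k}-\binom{2k}{k-1}$ be the Catalan number. Then
\[
\Delta_0(s,s';\tau_X)=\frac{\Gamma(k-s'+1)\Gamma(H-k+s')}{\Gamma(1-\{s\})\Gamma(1-\{s'\})}\cdot
\begin{cases}
U_k\big(\frac{H-1+\theta}{2}\big)-U_k\big(\frac{H-1-\theta}{2}\big),&m\text{ even},\\[4pt]
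C_k+U_{k-1}\big(\frac{H+\theta}{2}-1\big)-U_k\big(\frac{H-\theta}{2}\big),&m\text{ odd},
\end{cases}
\]
and the first factor is positive.
\end{prop}

\begin{proof}
Let $G(y)=\Gamma(y)\Gamma(H-y)$ and $K(y)=yG(y)$, so that $K(y-1)=(H-y)G(y)$ and $K(y)=K(H-1-y)$. Let $\Phi_j(y)=\sum_{|S|=j}(\eta_S-y)_+$. Only the partition into singletons contributes to \eqref{eq:chain}, so \eqref{eq:twopoint} gives
\begin{equation}\label{eq:sum}
\Gamma(1-\{s\})\Gamma(1-\{s'\})\,\Delta_0=\sum_{j\in\Z}G(j-s)\,(\Phi_j-\Phi_{j+1})(j-s).
\end{equation}
No argument of $\Gamma$ here is an integer.

Set $j_0=m-2-k$. For $j>j_0$ we use $\Phi_j(y)=\varphi_{m-j}(H-y)$ and $H-(j-s)=(m-1-j)-s'$. By \eqref{eq:U}, these terms add up to
\[
-\sum_{l\le k}G(l-s')\Psi_l(l-s')=-K(k-s')U_k(k-s').
\]
For $j\le j_0$ we use
\[
G(y)\Phi_j(y)=G(y)\varphi_j(y)+\tbinom{m-1}{j-1}K(y-1)-\tbinom{m-1}{j}K(y).
\]
The terms containing $K$ telescope, and this part of \eqref{eq:sum} equals
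\[
K(j_0-s)\Big(U_{j_0}(j_0-s)+\tbinom{m-1}{j_0+1}-\tbinom{m-1}{j_0}\Big).
\]
Since $(j_0-s)+(k-s')=H-1$, the two values of $K$ agree, and the formula follows. Finally, $k-s'$ equals $\frac{H-1-\theta}{2}$ or $\frac{H-\theta}{2}$, so it lies in $(-1,H)$. Hence $K(k-s')>0$.
\end{proof}

\subsection{Two counting lemmas}
Here the $\eta_i$ may be arbitrary non-negative real numbers. For $L\subset X$, put $D(L):=H-2\eta_L$. We need the quantity
\begin{equation}\label{eq:E}
E_k(y):=yN_k(y)-\Psi_k(y)=\sum_{\substack{|L|=k\\\eta_L<y}}\eta_L-\sum_{\substack{|L|=k+1\\\eta_L<y}}\eta_L=\sum_{i\in X}\eta_i\,N_{k-1}^{X\setminus i}(y-\eta_i),
\end{equation}
where the superscript indicates the ground set.

\begin{lemma}\label{lem:lower}
Suppose that all $\eta_i\le e$, where $e>0$. Let $k\ge-1$ and $\nu=m-2k-1$.
\begin{enumerate}
\item[(a)] If $\nu=0$, then $e(k+1)N_k(y)\ge\sum D(L)$, where the sum is over the $k$-subsets with $D(L)>|H-2y|$. In particular, $N_k(y)\ge0$.
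\item[(b)] If $\nu\ge1$ and $H-2y\ge(\nu-1)e$, then $N_k(y)\ge0$ and
\[
(k+1)N_k(y)\ge\sum\Big(\frac{D(L)}{e}-\nu\Big),
\]
where the sum is over the $k$-subsets with $\eta_L<y$ for which the summand exceeds $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together by induction on $m$.

(a) Call $(L,i)$ a crossing pair if $|L|=k$, $i\notin L$ and $\eta_L<y\le\eta_L+\eta_i$. Since $m-k=k+1$, there are exactly $(k+1)N_k(y)$ crossing pairs. The sum of $\eta_i$ over them is
\[
\sum_{\substack{|L|=k\\\eta_L<y}}(H-\eta_L)-\sum_{\substack{|L|=k+1\\\eta_L<y}}\eta_L=\sum_{\substack{|L|=k\\\eta_L<y}}D(L)+E_k(y).
\]
If $y\le H/2$, then $E_k(y)\ge0$ by \eqref{eq:E} and part (b) for the sets $X\setminus i$. This proves the claim in that case. If $y>H/2$, replacing $L$ by $X\setminus(L\cup i)$ matches the crossing pairs for $y$ with those for any threshold slightly above $H-y$, and the previous case applies.

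(b) If $k=-1$ or all $\eta_i$ vanish, the hypothesis forces $y\le0$ and there is nothing to prove. Otherwise we may lower $e$ to $\max\eta_i$, since this only strengthens the statement. Remove an element $o$ with $\eta_o=e$, and use primes for the quantities attached to $X\setminus o$. Then
\[
N_k(y)=N'_k(y)+N'_{k-1}(y-e).
\]
The two terms have parameters $\nu-1$ and $\nu+1$. We have $H'-2y\ge(\nu-2)e$ and $H'-2(y-e)\ge\nu e$, so the induction hypothesis applies to both and both are non-negative.

Let $L$ occur in the sum in (b). If $o\in L$, then $D'(L\setminus o)=D(L)+e$, so $L\setminus o$ contributes the same summand to the bound for $kN'_{k-1}(y-e)$. If $o\notin L$, then $D'(L)=D(L)-e$, and $L$ contributes the same summand to the bound for $(k+1)N'_k(y)$. When $\nu=1$, the last statement uses (a), which applies because $D'(L)>H'-2y$ and $D'(L)>e\ge2y-H'$. Adding the two bounds proves (b).
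\end{proof}

For the rest of this section, assume that all $\eta_i\le\frac13$. We use Lemma~\ref{lem:lower} with $e=\frac13$.

\begin{lemma}\label{lem:upper}
If $m\ge2k+1$ and $y\le\min(H/2,k+1)$, then
\[
U_k(y)\le\frac{1}{m-k}\sum_{l\ge0}n_{k+1}\Big(y+\frac{1-2l}{3}\Big).
\]
\end{lemma}

\begin{proof}
We use induction on $k$ and may assume that $y>0$. Since $m-k\ge k+1$,
\[
(m-k)\Psi_k(y)\le\sum_{|L|=k+1}\sum_{i\in L}\big((y-\eta_L+\eta_i)_+-(y-\eta_L)_+\big).
\]
The inner sum equals $\eta_L$ if $\eta_L<y$. If $\eta_L\ge y$, it is either zero or at most $(y-\eta_L)+\eta_L$. So it is always at most $y$, and it vanishes unless $\eta_L<y+\frac13$. Therefore $\Psi_k(y)/y$ is bounded by the term $l=0$.

Next, sum $\eta_i$ over the pairs $(L,i)$ with $|L|=k$, $\eta_L<t$ and $i\notin L$. Grouping the pairs first by $L$ and then by $L\cup i$, we find
\[
(H-y)\,n_k(t)\le y\,n_{k+1}\big(t+\tfrac13\big)\qquad\text{for }t+\tfrac13\le y.
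\]
Together with the induction hypothesis, this bounds $\frac{H-y}{y}U_{k-1}(y-1)$ by the terms $l\ge1$.
\end{proof}

\subsection{Monotonicity}

\begin{prop}\label{prop:monotone}
Let $k\ge0$ and $\nu=m-2k-1\ge0$. Then $U_k$ is non-negative and non-decreasing on the half-line $H-2y\ge\nu/3$.
\end{prop}

\begin{proof}
On this half-line $y\le(2k+1)/6$, so $U_k$ is defined. We use induction on $k$, recalling that $U_{-1}=0$. Lemma~\ref{lem:lower} gives $N_k\ge0$, hence $\Psi_k\ge0$ and $U_k\ge0$. For $y>0$, equation \eqref{eq:U} gives an equality of measures
\[
dU_k(y)=\frac{E_k(y)-HU_{k-1}(y-1)}{y^2}\,dy+\frac{H-y}{y}\,dU_{k-1}(y-1).
\]
It therefore suffices to show that $E_k(y)\ge HU_{k-1}(y-1)$.

Lemma~\ref{lem:lower}(b) applies to each term of the last sum in \eqref{eq:E}, with $\nu+1$ in place of $\nu$. Thus $E_k\ge0$, which settles the case $k=0$. Let $k\ge1$, and consider a $(k-1)$-subset $L$ with $x_L:=y-\eta_L>\frac23$. For each $i\notin L$, it contributes to the bound for $kN^{X\setminus i}_{k-1}(y-\eta_i)$ the summand
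\[
3(D(L)-\eta_i)-\nu-1\ge6x_L-2\ge3x_L>1.
\]
As $\sum_{i\notin L}\eta_i\ge H/2$, we obtain
\[
kE_k(y)\ge H\sum_{\substack{|L|=k-1\\x_L>2/3}}\frac{3x_L}{2}\ge H\sum_{l\ge1}n_{k-1}\Big(y-\frac{2l}{3}\Big).
\]
At these thresholds $n_{k-1}\ge n_k$, by Lemma~\ref{lem:lower}(b). By Lemma~\ref{lem:upper}, the right-hand side is then at least $H(m-k+1)U_{k-1}(y-1)$. Since $m-k+1\ge k$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume that $w_X=s+s'+1$ and, by Lemma~\ref{lem:trr}, that $\theta<1$. We apply Proposition~\ref{prop:formula}.

Let $m=2k+1$. If $H=0$, both values of $U$ in the formula vanish. If $H>0$, passing to complements gives
\begin{equation}\label{eq:catalan}
\Psi_k(H/2)=\sum_{|L|=k}(H/2-\eta_L)=C_kH/2.
\end{equation}
Hence $U_k(\frac H2)=C_k+U_{k-1}(\frac H2-1)$, and Proposition~\ref{prop:monotone} yields
\[
U_k\big(\tfrac{H-\theta}{2}\big)\le U_k\big(\tfrac H2\big)\le C_k+U_{k-1}\big(\tfrac{H+\theta}{2}-1\big).
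\]

Now let $m=2k+2$. Put $y_1=\frac{H-1-\theta}{2}$, $y_2=\frac{H-1+\theta}{2}$ and $y_*=\frac H2-\frac16$. We must show that $U_k(y_1)\le U_k(y_2)$. If $\theta\le\frac23$, then $y_2\le y_*$ and Proposition~\ref{prop:monotone} applies. If $y_1\le0$, it is enough to note that $N_k\ge0$, and hence $U_k\ge0$, for $y\le H/2$.

There remains the case $0<y_1<\frac H2-\frac56$. We claim that
\begin{equation}\label{eq:last}
N_k(y)\ge U_k(y_1)+U_{k-1}(y-1)\qquad\text{for }y_*\le y\le H/2.
\end{equation}
By Lemma~\ref{lem:upper} and the inequality $n_{k+1}\le n_k$, the right-hand side is at most
\[
\frac{1}{k+1}\Big(\sum_{l\ge0}n_k\big(\tfrac H2-\tfrac12-\tfrac{2l}{3}\big)+\sum_{l\ge1}n_k\big(\tfrac H2-\tfrac{2l}{3}\big)\Big).
\]
A $k$-subset $L$ is counted here only if $D(L)>1$, and then at most $\frac32D(L)+\frac14\le3D(L)-1$ times. So \eqref{eq:last} follows from Lemma~\ref{lem:lower}(b) with $\nu=1$.

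By \eqref{eq:U}, \eqref{eq:last} and the monotonicity of $U_{k-1}$, we have $d(yU_k(y))\ge U_k(y_1)\,dy$ on $[y_*,y_2]$. Therefore
\[
y_2U_k(y_2)\ge y_*U_k(y_*)+(y_2-y_*)U_k(y_1)\ge y_2U_k(y_1).\qedhere
\]
\end{proof}

\section{Balancing: many insertions of label one}\label{sec:many}

We now allow any genus, and any labels and descendants in $P$.

\begin{thm}\label{thm:main}
Let $r\ge3$ and $g\ge0$, and let $P$ be any product of insertions. There exists $M_0$, depending only on $r$, $g$ and $P$, such that
\[
\Delta_g(s,s';P\tau_{0,1}^M)\ge0
\]
for all $M\ge M_0$ and all levels $s<s'$. If $g\ge1$ and the two correlators satisfy the dimension constraint, the inequality is strict.
\end{thm}

We assume throughout the proof that the dimension constraint holds. All estimates are for $M\to\infty$ and are uniform in $s,s'$. Their constants depend only on $r$, $g$ and $P$.

\subsection{Genus zero}
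Suppose that $P$ contains a factor $\tau_{d,c}$ with $d>0$. Apply the TRR at this point, with the two distinguished points as reference points. This writes $\Delta_0(s,s';P\tau_{0,1}^M)$ as a sum of terms
\[
\binom{M}{M'}\big\langle\tau_{d-1,c}\,\tau_{0,r-2-c'}\,P'\tau_{0,1}^{M'}\big\rangle_0\;\Delta_0\big(s,s';\tau_{0,c'}P''\tau_{0,1}^{M-M'}\big),\qquad P=\tau_{d,c}P'P''.
\]
The coefficients are non-negative, and by \eqref{eq:dim} they vanish unless $M'$ is bounded in terms of $r$ and $P$. By induction on the total descendant degree of $P$, we may assume that $P=\tau_Y$ is primary. By Lemma~\ref{lem:trr}, we may assume that $\theta<1$.

Let $X$ consist of $Y$ and $M$ further points of label one, and write $\Delta=\Delta_0(s,s';\tau_X)$. For $I\subset Y$, there is a unique integer $j(I)$ such that
\[
\xi(I):=s+1-w_I-\tfrac{r-1}{r}\,j(I)\in\big\{\tfrac1r,\ldots,\tfrac{r-1}{r}\big\}.
\]
A subset $S\subset X$ with $S\cap Y=I$ contributes to \eqref{eq:trr} only if it contains exactly $j(I)$ of the further points. Since $2s+\theta+1=w_Y+\frac{r-1}{r}M$, the integers
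\[
u(I):=2j(I)-M
\]
are bounded. Write $f_{I,j}$ for $f_S$ when $S$ consists of $I$ and $j$ further points. With $I^c=Y\setminus I$, put
\[
\delta(I):=\binom{M}{j(I)}f_{I,j(I)}(s)\,f_{I^c,M-j(I)}(s').
\]
We sum \eqref{eq:trr} over the further points, and we also apply it to each $i\in Y$. This gives
\begin{equation}\label{eq:twoways}
M\Delta=-\sum_Iu(I)\delta(I),\qquad\Delta=-\sum_I\eps_i(I)\delta(I)\quad(i\in Y).
\end{equation}

\begin{lemma}\label{lem:expansion}
Let $J=\frac{M}{2r}$ and $j=\frac M2+O(1)$. Let $t$ be a level such that $\xi=t+1-w_I-\frac{r-1}{r}j$ lies in $(0,1)$. Then
\[
f_{I,j}(t)=\frac{\Gamma(j+|I|-t)}{\Gamma(1-\{t\})}\Big(1-\frac1J\Big(\sum_{\{i,i'\}\subset I}Z_{\{i,i'\}}+\sum_{i\in I}(\eta_i-\xi)_+\Big)+O(J^{-2})\Big),
\]
where the first sum is over two-element subsets.
\end{lemma}

\begin{proof}
Let $S$ consist of $I$ and $j$ further points, and let $*$ be a point with the label $c=r-1-r\xi$. By the string equation, $f_{I,j}(t)=\partial_{S\cup*}\res\Lambda_{t+1}$. A block $B$ containing a point of label one and any other point has $w_B>1$. So the further points are singletons in \eqref{eq:chain}, and the sum runs over the partitions of $I\cup*$. The finest partition gives $\Gamma(j+|I|-t)$. As $j-t=J+O(1)$, each merging of two blocks lowers the order by one power of $J$. It remains to note that $Z_{\{i,*\}}=(\eta_i-\xi)_+$.
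\end{proof}

The two Gamma functions in the numerator of $\delta(I)$ have arguments $J+O(1)$, and the sum of these arguments does not depend on $I$. Hence
\begin{equation}\label{eq:equal}
\delta(I)=\delta(\emptyset)\big(1+O(J^{-1})\big)>0.
\end{equation}
From the definitions,
\[
\tfrac{r-1}{r}\big(j(I)+j(I^c)-M\big)=1-\theta-\xi(I)-\xi(I^c)<\tfrac{r-1}{r}.
\]
Thus $u(I)+u(I^c)\le0$ for all $I$. If one of these inequalities is strict, then $\sum_Iu(I)\le-1$. In that case \eqref{eq:twoways} and \eqref{eq:equal} give $\Delta>0$ for large $M$.

We are left with the case in which, for all $I$,
\begin{equation}\label{eq:odd}
u(I^c)=-u(I),\qquad\xi(I)+\xi(I^c)=1-\theta.
\end{equation}
Here the leading terms cancel and we need the next order. Put $\ell(I):=\log\big(f_{I,j(I)}(s)/f_{I,j(I)}(s')\big)$, so that $\log(\delta(I)/\delta(I^c))=\ell(I)-\ell(I^c)$. Since $\xi(I)+\theta<1$, Lemma~\ref{lem:expansion} applies to both the numerator and the denominator. With Stirling's formula it gives
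\[
\ell(I)=\ell_0+\frac{\theta}{J}\Big(\frac{u(I)}{2}+|I|\Big)-\frac1J\sum_{i\in I}\Big[(\eta_i-\xi(I))_+-(\eta_i-\xi(I)-\theta)_+\Big]+O(J^{-2}),
\]
where $\ell_0$ does not depend on $I$.

Let us evaluate the square bracket for $i\in I$. If $\eta_i>\xi(I)$, then $j(I\setminus i)=j(I)$ and $\xi(I\setminus i)=\xi(I)+1-\eta_i$. The last number is less than $1-\theta$ by \eqref{eq:odd}, so the bracket equals $\theta$. If $\eta_i\le\xi(I)$, the bracket vanishes. In this case $j(I\setminus i)=j(I)+1$, because $\xi(I)-\eta_i+\frac1r$ lies in $(0,1)$, again by \eqref{eq:odd}. In both cases the bracket equals $\theta\big(1+\frac12(u(I)-u(I\setminus i))\big)$. Therefore
\[
\ell(I)=\ell_0+\frac{\theta}{2J}\Big(u(I)-\sum_{i\in I}\big(u(I)-u(I\setminus i)\big)\Big)+O(J^{-2}).
\]
Let $(\mathcal{L}u)(I):=\frac12\sum_{i\in Y}\big(u(I)-u(I\triangle\{i\})\big)$ be the Laplacian on the cube of subsets of $Y$. Using $u(I^c)=-u(I)$, we get
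\[
\log\frac{\delta(I)}{\delta(I^c)}=\frac{\theta}{J}\big(u(I)-(\mathcal{L}u)(I)\big)+O(J^{-2}).
\]
The first equation of \eqref{eq:twoways} becomes
\[
M\Delta=-\frac12\sum_Iu(I)\big(\delta(I)-\delta(I^c)\big)=\frac{\theta\,\delta(\emptyset)}{2J}\Big(\sum_Iu(I)\big((\mathcal{L}u)(I)-u(I)\big)+O(J^{-1})\Big).
\]

The functions $\prod_{i\in A}\eps_i$, for $A\subset Y$, form an orthogonal eigenbasis of $\mathcal{L}$ with eigenvalues $|A|$, and $u$ has mean zero. So the last sum is non-negative, and it vanishes only if $u=\sum_i\gamma_i\eps_i$ for some constants $\gamma_i$. This is the Poincar\'e inequality on the cube with its equality case; see \cite[Chapter~2]{OD}.

The sum is an integer, because all values of $u$ have the same parity. If it is positive, then $\Delta>0$ for large $M$. If it is zero, the two equations \eqref{eq:twoways} give $M\Delta=(\sum_i\gamma_i)\Delta$. The $\gamma_i$ are bounded, so $\Delta=0$ for large $M$. This proves Theorem~\ref{thm:main} for $g=0$.

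\begin{rmk}
Equality does occur in genus zero. If $Y$ is empty, $M$ is even and $\theta<1$, then $u(\emptyset)=0$ and hence $\Delta=0$.
\end{rmk}

\subsection{The shifted Witten class}
In positive genus we use the shift of Witten's class along $e_1$, which was studied by Pandharipande--Pixton--Zvonkine \cite{PPZ}. From now on, double brackets are evaluated at $t_1=r$, with all other $t_a$ equal to zero. The shifted class is the finite sum
\[
\Omega_{g,n}(v_1,\ldots,v_n):=\sum_{M\ge0}\frac{r^M}{M!}\,\pi_{M*}W_{g,n+M}(v_1,\ldots,v_n,e_1,\ldots,e_1),
\]
where $\pi_M$ forgets the last $M$ points. Its Frobenius algebra is $\mathbb{C}[x]/(x^{r-1}-1)$, with $e_a=x^a$, and is semisimple. The degree-zero part $\omega$ of $\Omega$ is
\begin{equation}\label{eq:tqft}
\omega_{g,n}(x^{k_1},\ldots,x^{k_n})=
\begin{cases}(r-1)^g,&\text{if }\sum k_i\equiv g-1\pmod{r-1},\\0,&\text{otherwise.}\end{cases}
\end{equation}
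The Euler vector field acts by the operator $\mathcal{E}$ of multiplication by $(r-1)x$. The grading operator is $\mu e_a=\big(\frac{a+1}{r}-\frac12\big)e_a$. For $k\in\Z$, let $\mu(k)$ be its eigenvalue on $x^k$. Then
\begin{equation}\label{eq:mu}
\mu(-1-k)=-\mu(k),\qquad\mu(k-1)\ge\mu(k)-\tfrac1r.
\end{equation}

Let $\Omega^{(1)}$ be the part of $\Omega$ in $H^2$. For $I\subset\{3,\ldots,n\}$ with complement $I^c$, let $D_{h,I}$ be the boundary divisor with a component of genus $h$ carrying exactly the points $\{1\}\cup I$.

\begin{lemma}\label{lem:divisor}
In $H^2(\M_{g,n})$, with the arguments $v_3,\ldots,v_n$ omitted on the left,
\begin{multline*}
\Omega^{(1)}(\mathcal{E}v_1,v_2)-\Omega^{(1)}(v_1,\mathcal{E}v_2)+\omega(\mu v_1,v_2)\psi_1-\omega(v_1,\mu v_2)\psi_2\\
=-\sum_{h,I}\sum_{c=0}^{r-2}\mu(c)\,\omega_h(v_1,v_I,e_c)\,\omega_{g-h}(v_2,v_{I^c},e_{r-2-c})\,[D_{h,I}].
\end{multline*}
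The sum is over the pairs $(h,I)$ for which both components are stable.
\end{lemma}

\begin{proof}
By the Givental--Teleman theorem \cite{Tel}, applied as in \cite{PPZ}, $\Omega$ is obtained from $\omega$ by the action of a matrix $R=1+R_1z+\cdots$, where $R_1$ is self-adjoint and $[R_1,\mathcal{E}]=\mu$. Hence $\Omega^{(1)}$ is the sum of the terms $-\omega(\ldots,R_1v_i,\ldots)\psi_i$, the term $\omega(v_1,\ldots,v_n,R_1e_0)\kappa_1$, and one term for each boundary divisor, in which $\sum_cR_1e_c\otimes e_{r-2-c}$ is inserted at the node.

The operator $\mathcal{E}$ can be moved freely among the arguments of one factor $\omega$. So the only terms that survive in the difference of the two classes $\Omega^{(1)}$ are those of $\psi_1$, $\psi_2$ and the $D_{h,I}$. The first two are $-\omega(\mu v_1,v_2)\psi_1$ and $\omega(v_1,\mu v_2)\psi_2$. In the others, $R_1$ is replaced by $\mathcal{E}R_1-R_1\mathcal{E}=-\mu$.
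\end{proof}

We next attach a vector $V_s$ to each level. Put $V_s=e_a$ for $s=\frac{a+1}{r}$, define $V_{s+1}$ by $(V_{s+1},e_c)=\dl\tau(s)\tau_{0,c}\dr_0$, and set $V_s=0$ for $s<0$. The descendant--ancestor formula of Kontsevich--Manin \cite{KM,Giv} states that, for $2g-2+n>0$,
\begin{equation}\label{eq:ancestor}
\dl\tau(s_1)\cdots\tau(s_n)\dr_g=\sum_{i_1,\ldots,i_n\ge0}\int_{\M_{g,n}}\Omega_{g,n}(V_{s_1-i_1},\ldots,V_{s_n-i_n})\,\psi_1^{i_1}\cdots\psi_n^{i_n}.
\end{equation}

\begin{lemma}\label{lem:V}
For all $s\in\frac1r\Z\setminus\Z$,
\begin{equation}\label{eq:V}
\big(s+\tfrac12-\mu\big)V_{s+1}=\mathcal{E}V_s.
\end{equation}
For $s>0$ we have $V_s=\sigma_sx^{rs-1}$, where $\sigma_s>0$ and $s<(r-1)\sigma_s/\sigma_{s+1}<s+1$.
\end{lemma}

\begin{proof}
For $s<0$, both sides of \eqref{eq:V} vanish. Let $s>0$, and give $t_a$ the weight $1-\frac ar$. As a function of $t$, the bracket $\dl\tau(s)\tau_{0,c}\dr_0$ is homogeneous of weight $s+\frac{c+1}{r}$. By the TRR, its derivative along the Euler field is $(\mathcal{E}V_s,e_c)$. Since $\mu$ is skew-adjoint, this is \eqref{eq:V}. The second claim follows by induction, as the eigenvalues of $\mu$ lie in $(-\frac12,\frac12)$.
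\end{proof}

\subsection{Positive genus}
Let $g\ge1$, $P=\tau(s_3)\cdots\tau(s_n)$ and $N=3g-3+n$. Put
\[
c_1:=\dl\tau(s+1)\tau(s')P\dr_g,\qquad c_2:=\dl\tau(s)\tau(s'+1)P\dr_g.
\]
By \eqref{eq:dim}, only one power of $\tau_{0,1}$ contributes to these brackets, so $c_1-c_2=\frac{r^M}{M!}\Delta_g(s,s';P\tau_{0,1}^M)$. Note that $s'\to\infty$ with $M$. We have
\begin{equation}\label{eq:T}
\big(s'+\tfrac12\big)(c_1-c_2)=\theta c_1+T,\qquad T:=\big(s+\tfrac12\big)c_1-\big(s'+\tfrac12\big)c_2,
\end{equation}
and we will show that $T>-\theta c_1$.

Define bilinear forms, independent of $s$ and $s'$, by
\[
A_{ij}(v,v'):=\sum_{i_3,\ldots,i_n\ge0}\int_{\M_{g,n}}\Omega_{g,n}(v,v',V_{s_3-i_3},\ldots,V_{s_n-i_n})\,\psi_1^i\psi_2^j\psi_3^{i_3}\cdots\psi_n^{i_n}.
\]
They vanish for $i+j>N$. By \eqref{eq:ancestor}, $c_1=\sum A_{ij}(V_{s+1-i},V_{s'-j})$, and similarly for $c_2$. Equation \eqref{eq:V} gives $(s+\frac12)V_{s+1-i}=(i+\mu)V_{s+1-i}+\mathcal{E}V_{s-i}$. Hence
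\begin{equation}\label{eq:Texp}
T=\sum_jA_{0j}(\mu V_{s+1},V_{s'-j})-\sum_iA_{i0}(V_{s-i},\mu V_{s'+1})+\sum_{i,j}B_{ij}(V_{s-i},V_{s'-j}),
\end{equation}
where
\[
B_{ij}(v,v'):=A_{i+1,j}\big((i+1+\mu)v,v'\big)-A_{i,j+1}\big(v,(j+1+\mu)v'\big)+A_{ij}(\mathcal{E}v,v')-A_{ij}(v,\mathcal{E}v').
\]
The contributions of $\omega$ to the last two terms cancel. In particular, $B_{ij}=0$ for $i+j\ge N$.

Reducing the dimension constraint modulo $r-1$ gives
\begin{equation}\label{eq:cong}
rs+rs'+\sum_{l=3}^n(rs_l-1)\equiv N+g\pmod{r-1}.
\end{equation}
Let $\rho=(r-1)^g\sigma_{s_3}\cdots\sigma_{s_n}$. By \eqref{eq:tqft} and \eqref{eq:cong}, the terms of $c_1$ with $i+j=N$ are
\begin{equation}\label{eq:top}
\rho\,\sigma_{s+1-i}\,\sigma_{s'-j}\int_{\M_{g,n}}\psi_1^i\psi_2^j\ \ge0,
\end{equation}
where $\sigma$ is zero at negative indices.

\medskip
{\it Large $\theta$.} The integral in \eqref{eq:top} equals $1/(24^gg!)$ for $i=0$. By Lemma~\ref{lem:V} and the inequality $s<s'$, the terms of $c_1$ with $i+j<N$ are $O(\sigma_{s+1}\sigma_{s'}(s')^{N-1})$. So, for large $M$, the number $c_1$ is at least a fixed positive multiple of $\sigma_{s+1}\sigma_{s'}(s')^N$. The same lemma shows that every term of \eqref{eq:Texp} is $O(\sigma_{s+1}\sigma_{s'}(s')^N)$; here we use $\sigma_s=O(s'\sigma_{s+1})$ and $\sigma_{s'+1}=O(\sigma_{s'}/s')$. Thus $c_1>0$ and $|T|\le\theta_0c_1$ for a constant $\theta_0$. By \eqref{eq:T}, the theorem holds when $\theta>\theta_0$.

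\medskip
{\it Bounded $\theta$.} Now let $\frac1r\le\theta\le\theta_0$, so that $s\to\infty$ as well. Put
\[
Q:=\rho\,\sigma_s\sigma_{s'}\Big(\frac{s}{r-1}\Big)^{N-1}.
\]
For fixed integers $i,j$, the product $\rho\,\sigma_{s-i}\sigma_{s'-j}$ equals $Q(1+o(1))$ if $i+j=N-1$, and it is $o(Q)$ if $i+j<N-1$. By \eqref{eq:top} and the string equation,
\[
\frac{c_1}{Q}=2^{n-2}\sum_{i+j=3g-1}\int_{\M_{g,2}}\psi_1^i\psi_2^j+o(1).
\]
Dijkgraaf's formula (see \cite{LXn}) reads
\[
1+(y+z)\sum_{g\ge1}\sum_{i,j}y^iz^j\int_{\M_{g,2}}\psi_1^i\psi_2^j=e^{(y^3+z^3)/24}\sum_{k\ge0}\frac{k!}{(2k+1)!}\Big(\frac{yz(y+z)}{2}\Big)^k.
\]
Take the part of degree $3g$, set $y=z=1$, and keep the terms $k=0,1$. This gives
\begin{equation}\label{eq:c1}
\frac{c_1}{Q}\ge(2g+1)\,\frac{2^{n-3}}{12^gg!}+o(1).
\end{equation}

We turn to $T$. For $0\le h\le g$ and $I\subset\{3,\ldots,n\}$, put
\[
p_h:=\frac{1}{24^g\,h!\,(g-h)!},\qquad k_{h,I}:=4h-1+|I|-\sum_{l\in I}(rs_l-1).
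\]
By \eqref{eq:cong}, $(k_{h,I}-rs)+(k_{g-h,I^c}-rs')\equiv-1$ modulo $r-1$. So \eqref{eq:mu} gives
\begin{equation}\label{eq:mirror}
-\mu(k_{h,I}-rs)=\mu(k_{g-h,I^c}-rs').
\end{equation}
We claim that
\begin{equation}\label{eq:Tlimit}
\frac TQ=-\sum_{h,I}p_h\,\mu(k_{h,I}-rs)+o(1),
\end{equation}
where the sum includes the two unstable pairs $(0,\emptyset)$ and $(g,\{3,\ldots,n\})$.

The first two sums in \eqref{eq:Texp} contribute $p_0\mu(rs)$ and $-p_g\mu(rs')$ to $T/Q$, up to $o(1)$. By \eqref{eq:mu} and \eqref{eq:mirror}, these are the terms of the two unstable pairs. In the third sum only $i+j=N-1$ matters. The scalars $i+1$ and $j+1$ in $B_{ij}$ contribute
\[
\sum_{i+j=N-1}\int_{\M_{g,n}}\big((i+1)\psi_1^{i+1}\psi_2^j-(j+1)\psi_1^i\psi_2^{j+1}\big),
\]
which is zero by symmetry. The rest of $B_{ij}(V_{s-i},V_{s'-j})$ is the integral of $\psi_1^i\psi_2^j$ against the class of Lemma~\ref{lem:divisor}, with $v_l=V_{s_l}$ for $l\ge3$. The integral of $\psi_1^i\psi_2^j$ over $D_{h,I}$ equals $p_h$ if $i=3h-1+|I|$ and is zero otherwise. For this $i$, equations \eqref{eq:tqft} and \eqref{eq:cong} show that exactly one label $c$ contributes, namely $c\equiv k_{h,I}-rs$. This proves \eqref{eq:Tlimit}.

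Symmetrizing \eqref{eq:Tlimit} by means of \eqref{eq:mirror}, we obtain
\[
\frac TQ=\frac12\sum_{h,I}p_h\big(\mu(k_{h,I}-rs')-\mu(k_{h,I}-rs)\big)+o(1).
\]
The two arguments differ by the positive integer $r\theta$, so each difference is at least $-\theta$ by \eqref{eq:mu}. Since $\sum_{h,I}p_h=2^{n-2}/(12^gg!)$, combining this with \eqref{eq:c1} gives
\[
\frac{\theta c_1+T}{Q}\ge2g\,\theta\,\frac{2^{n-3}}{12^gg!}+o(1).
\]
As $g\ge1$ and $\theta\ge\frac1r$, the right-hand side is positive for large $M$. By \eqref{eq:T}, this completes the proof of Theorem~\ref{thm:main}.\qed

\section{Connection to intersecting families}\label{sec:ekr}

We close with an example of what a proof of the full conjecture would have to cover. Let $|X|=2k+1\ge5$. Suppose that $0<a_i<r/2$ for all $i$, that $\sum a_i=2r$, and that no $k$ of the labels add up to $r$. Let $\mathcal{F}$ be the family of $k$-subsets of $X$ whose labels add up to more than $r$. Any two members of $\mathcal{F}$ intersect.

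\begin{prop}
Under these assumptions,
\[
\langle\tau_{k-1,r-2}\,\tau_{k-1,0}\,\tau_X\rangle_0-\langle\tau_{k-2,r-2}\,\tau_{k,0}\,\tau_X\rangle_0=\frac{2}{r^2}\left(\binom{2k}{k-1}-|\mathcal{F}|\right).
\]
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:formula} with $H=2$, $s=k-1-\frac1r$ and $s'=k-1+\frac1r$. The first factor equals $\frac1r(1-\frac1r)$. All labels are positive, so $U_{k-1}(\frac1r)=0$. On the interval $(1-\frac1r,1]$ we have $N_k=\binom{2k+1}{k}-2|\mathcal{F}|$. By \eqref{eq:catalan},
\[
\big(1-\tfrac1r\big)U_k\big(1-\tfrac1r\big)=\Psi_k\big(1-\tfrac1r\big)=C_k-\tfrac1r\Big(\tbinom{2k+1}{k}-2|\mathcal{F}|\Big).
\]
It remains to use the identity $\binom{2k+1}{k}-C_k=2\binom{2k}{k-1}$.
\end{proof}

For these correlators, inequality \eqref{eq:conj} is therefore the statement $|\mathcal{F}|\le\binom{2k}{k-1}$. It holds by the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, which bounds an intersecting family of $k$-subsets of an $m$-set by $\binom{m-1}{k-1}$ when $m\ge2k$. For larger labels, partitions with non-trivial blocks enter \eqref{eq:chain} with alternating signs. We do not know how to control these terms outside the range of Theorem~\ref{thm:main}.

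\end{document}
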